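\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Averages over curves in the Heisenberg group]{An elementary proof of
$L^p$ regularity for averages over curves in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Bentsen's $L^p_{comp}\to L^p_{1/p}$ estimate, for all
$p>4$, for averages over curves in $\mathbb{H}^1$ with fold and blowdown
singularities. The Bourgain-Demeter theorem is not used. A recursion in the
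frequency reduces the problem to a weak inequality in the plane, which we prove
by Plancherel's theorem and counting.
\end{abstract}
\maketitle

\section{Introduction}

We realize the Heisenberg group $\mathbb{H}^1$ on $\rr^3$, with multiplication
\[
x\odot y=\big(x_1+y_1,\ x_2+y_2,\ x_3+y_3+\tfrac12(x_1y_2-x_2y_1)\big).
\]
Consider a smooth curve $\gamma(s)=(s,\gamma_2(s),\gamma_3(s))$, $0\le s\le 1$,
carrying a smooth measure, that is, $d\mu=\chi(s)\,ds$ with
$\chi\in C^\infty(\rr)$ supported in $[0,1]$. Convolution with $\mu$ is the
operator
\[
Af(x)=\int f(\gamma(s)^{-1}\odot x)\,d\mu(s).
\]
Our purpose is to reprove the main theorem of \cite{Be20}, in which $L^p_{1/p}$
is the Euclidean Sobolev space of order $1/p$.

\begin{thm}[Bentsen]\label{mainthm}
Assume that on $[0,1]$
\begin{equation}\label{hyp}
\gamma_2''\ne0\qquad\text{and}\qquad
\gamma_2''\gamma_3'''-\gamma_3''\gamma_2'''=\tfrac12(\gamma_2'')^2 .
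\end{equation}
Then $A:L^p_{comp}(\rr^3)\to L^p_{1/p}(\rr^3)$ is bounded for $4<p<\infty$.
\end{thm}

Apart from basic Fourier analysis, the proof below quotes only interpolation and
the Fefferman-Stein inequality for the sharp function.

\subsection{Background}

Secco \cite{Se99} identified the left and right invariant torsion conditions for
curves in $\mathbb{H}^1$. When both hold, $A$ has a two-sided fold, and the gain
of $1/p$ derivatives for $p>4$ is due to Pramanik and Seeger \cite{PrSe19}. They
had earlier treated Euclidean curves \cite{PrSe07} and restricted X-ray
transforms \cite{PrSe06}. Under \eqref{hyp} one of the two folds becomes a
blowdown. Bentsen proved Theorem \ref{mainthm} in \cite{Be20}, showed that the
order $1/p$ is optimal, and in \cite{Be21} extended the result to a larger class
of operators with these singularities. We do not treat that larger class.

All of these Sobolev estimates rest on decoupling for the cone
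\cite{Wo00,BoDe15}. In \cite{Be20,Be21} each frequency piece of the operator is
split dyadically by the distance to the singular variety. The resulting
two-parameter family is bounded on $L^2$ by almost orthogonality. Kernel
estimates then place its Fourier transforms near plates of a varying cone, the
Bourgain-Demeter theorem is applied repeatedly, and the frequencies are summed
by a theorem of Pramanik, Rogers and Seeger \cite{PrRoSe11}.

Here there is no two-parameter family, the only $L^2$ estimate is the classical
nondegenerate one, and the Fourier supports are exact, so that no kernel
estimates on plates are needed. Most importantly, sharp decoupling is
unnecessary. The argument only requires that $K$ arcs of a convex plane curve
decouple in $\ell^p(L^p)$ with constant $o(K^{1-3/p})$. The bound $O(K^{1-3/p})$
already follows from the $L^4$ argument of Fefferman \cite{Fe73} and C\'ordoba
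\cite{Co82}, and one intermediate scale suffices to improve it. By contrast,
even the short proof of the sharp inequality in \cite{GLYZ} iterates over an
unbounded number of scales.

Several ideas are borrowed. The normal form in Section \ref{normalsection} is a
variant of the one in \cite[\S2]{Be20}. Alternating decoupling with rescaling
goes back to \cite{PrSe07}. It is used in \cite{BoDe15} to pass from the parabola
to the cone, and by Ko, Lee and Oh \cite{KoLeOh} in their inductive treatment of
Euclidean curves. Freezing coefficients at a small scale in order to decouple is
an idea of \cite{BeHiSo}. The splitting of a square function in Section
\ref{decsection} is a single step of the high-low method of Guth, Maldague and
Wang \cite{GuMaWa}; see \cite{CHLMRY} for other non-sharp decoupling inequalities
obtained by counting. Section \ref{sobsection} is a direct version, for the case
at hand, of the sharp function argument of \cite{PrRoSe11}.

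\subsection{A Model Case}

For $\gamma(s)=(s,s^2,s^3/6)$, changes of variables turn $A$ into
\[
Tf(t,w)=\int_0^1 f\big(y,\,w+t(y,-y^2/2)\big)\,a(t,y)\,dy,\qquad w\in\rr^2 .
\]
We describe the plan in this case. Suppose that $f$ has $w$-frequency
$\lambda(\xi,\eta)$ with $\eta$ very close to $1$, and cut $[0,1]$ into a large
but fixed number $K$ of intervals. The part where $|\xi-y\eta|\gtrsim 1/K$ is
nondegenerate and has norm $O_K(\lambda^{-1/p})$. The remainder consists of $K$
pieces whose frequencies lie over consecutive arcs of a parabola. Each piece is a
rescaled copy of the original operator at frequency $\lambda/K^2$, and relative
to the desired bound $\lambda^{-1/p}$ the rescaling gains $K^{-1+3/p}$. An
induction on $\lambda$ therefore closes if the pieces can be summed at a cost
$o(K^{1-3/p})$.

Section \ref{normalsection} places $A$ in a class of operators that is invariant
under this rescaling. Section \ref{decompsection} carries out the induction,
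using two estimates that are proved in Sections \ref{L2section} and
\ref{decsection}. The frequencies are summed in Section \ref{sobsection}.

\subsection{Notation}

The variable dual to $w=(u,v)\in\rr^2$ is $\tau=(\xi,\eta)$, and multipliers
$\sigma(D)$ act in $w$ alone. We say that $f(y,w)$ has \emph{spectrum} in
$\Omega\subset\rr^2$ if the Fourier transform of $f(y,\cdot)$ is supported in
$\Omega$ for almost every $y$. For an interval $J$, the cutoff $\1_J$ acts in
$y$. Constants in $\lesssim$ and $O(\cdot)$ may depend on $p$ and on the
constants $C_0,C_1$ below. They never depend on $\lambda$, and they depend on $K$
only when $K$ appears as a subscript.

We use the Marcinkiewicz theorem in the following form
\cite[Theorems 1.3.2 and 1.4.19]{Gr14}. If a sublinear operator has bounds $M_0$
on $L^{p_0}$ and $M_1$ on $L^{p_1}$, where $1\le p_0<p<p_1\le\infty$ and
$\frac1p=\frac{1-\vartheta}{p_0}+\frac{\vartheta}{p_1}$, then its norm on $L^p$ is
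at most $C(p_0,p_1,p)M_0^{1-\vartheta}M_1^\vartheta$. For a linear operator it is
enough to have the two bounds on indicator functions.

\section{The Normal Form}\label{normalsection}

\begin{defn}
An operator is \emph{admissible}, with constant $C_0$, if it acts on functions on
$[0,1]\times\rr^2$ by
\[
Tf(t,w)=\int_0^1 f\big(y,w+S(t,y)\big)\,a(t,y)\,dy,\qquad
S(t,y)=\int_0^y m(t,z)\,(1,-z)\,dz,
\]
where $m\in C^\infty(\rr^2)$ is real, $a\in C^\infty(\rr\times[0,1])$ vanishes for
$t\notin[0,2]$, and
\[
|\partial_tm|\ge C_0^{-1},\qquad
|\partial_t^{n+1}m|\le C_0,\quad |\partial_t^na|\le C_0\quad(n=0,1,2).
\]
\end{defn}

By Minkowski's inequality, $\|Tf\|_p\lesssim\|f\|_p$ for $1\le p\le\infty$.

\begin{thm}\label{modelthm}
For $4<p<\infty$, every admissible operator is bounded from
$L^p([0,1]\times\rr^2)$ to $L^p_{1/p}(\rr^3)$.
\end{thm}

\begin{proof}[Proof that Theorem \ref{modelthm} implies Theorem \ref{mainthm}]
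Condition \eqref{hyp} says that $(\gamma_3''/\gamma_2'')'=\frac12$. Hence
$\gamma_3''=(\frac s2+c_1)\gamma_2''$ and
\begin{equation}\label{ode}
\gamma_3'=(\tfrac s2+c_1)\gamma_2'-\tfrac12\gamma_2+c_2
\end{equation}
for some constants $c_1,c_2$. Extend $\gamma_2$ smoothly to $\rr$ so that
$\gamma_2''$ has no zeros and is constant outside a compact set, and extend
$\gamma_3$ by \eqref{ode}. This does not change $A$. Right translations are
affine maps that commute with $A$, so after splitting $f$ into finitely many
pieces we may assume that it is supported in a fixed compact subset of
$[0,1]\times\rr^2$.

Fix $x$, put $s=x_1-y$, and write $\gamma(s)^{-1}\odot x=(y,Y_2,Y_3)$, so that
\[
Y_2=x_2-\gamma_2(s),\qquad Y_3=x_3-\gamma_3(s)+\tfrac12\big(x_1\gamma_2(s)-sx_2\big).
\]
Then $\partial_yY_2=\gamma_2'(s)$ and, by \eqref{ode},
$\partial_yY_3=(c_1-\frac y2)\gamma_2'(s)+\frac12Y_2+c_2$. The volume preserving
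diffeomorphism $\Psi(y,Y_2,Y_3)=(y,Y_2,Y_3-(c_1+\frac y2)Y_2-c_2y)$ therefore
satisfies
\[
\partial_y\big[\Psi(\gamma(x_1-y)^{-1}\odot x)\big]
=\big(1,\ \gamma_2'(x_1-y),\ -y\gamma_2'(x_1-y)\big).
\]
At $y=0$ the expression in brackets equals $(0,W(x))$, where $W(x)$ has the form
$(x_2-\gamma_2(x_1),\,x_3+g(x_1,x_2))$ with $g$ smooth. Thus $\Phi(x)=(x_1,W(x))$
is a diffeomorphism of $\rr^3$, and integration in $y$ shows that
\[
Af=\big[T(f\circ\Psi^{-1})\big]\circ\Phi,
\]
where $T$ is the admissible operator with $m(t,z)=\gamma_2'(t-z)$ and
$a(t,y)=\chi(t-y)$. Since $Af$ is supported in a fixed compact set and
$L^p_{1/p}$ is locally invariant under diffeomorphisms, Theorem \ref{mainthm}
follows.
\end{proof}

\section{Decomposition and Rescaling}\label{decompsection}

The main estimate concerns a single frequency.

\begin{prop}\label{single}
Let $T$ be admissible, $\varphi\in C_c^\infty(\rr^2\setminus\{0\})$ and
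$4<p<\infty$. Then
\[
\|T\varphi(D/\lambda)f\|_p\lesssim_\varphi\lambda^{-1/p}\|f\|_p,\qquad\lambda>0.
\]
\end{prop}

It has two ingredients. The first handles frequencies away from the singular set
$\xi=y\eta$.

\begin{prop}\label{nondeg}
Let $T$ be admissible, let $J\subset[0,1]$ be a closed interval, and let
$\sigma\in C_c^\infty(\rr^2)$. If $\xi\ne y\eta$ for all $y\in J$ and
$(\xi,\eta)\in\supp\sigma$, then for $2\le p\le\infty$
\[
\|T[\1_J\,\sigma(D/\lambda)f]\|_p\lesssim_{\sigma,J}\lambda^{-1/p}\|f\|_p,
\qquad\lambda>0.
\]
\end{prop}

For the second, let $h\in C^2(\rr)$ be real with $C_0^{-1}\le|h''|\le C_0$. Given
$C_1\ge1$ and a positive integer $K$, set $b_j=j/K$ and
\begin{equation}\label{caps}
\Theta_j=\big\{(\xi,\rho):|\xi-b_j|\le C_1K^{-1},\ |\rho-h(\xi)|\le C_1K^{-2}\big\},
\qquad 0\le j<K.
\end{equation}

\begin{prop}\label{dec}
For $4<p<\infty$ there is $\varepsilon=\varepsilon(p)>0$ with the following
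property. If $K$ is a perfect square and $F_j\in L^p(\rr^2)$ has Fourier support
in $\Theta_j$, then
\[
\Big\|\sum_jF_j\Big\|_p\lesssim K^{1-3/p-\varepsilon}\Big(\sum_j\|F_j\|_p^p\Big)^{1/p}.
\]
\end{prop}

\begin{proof}[Proof that Propositions \ref{nondeg} and \ref{dec} imply Proposition \ref{single}]
Fix $p$ and $C_0$. Let $K\ge4$ be a perfect square, to be chosen, and put
\[
\Omega=\{(\xi,\eta):|\eta-1|\le K^{-2},\ |\xi|\le3\eta\}.
\]
Let $B(\lambda)$ be the least constant such that
$\|Tf\|_p\le B(\lambda)\lambda^{-1/p}\|f\|_p$ for all admissible $T$ with constant
$C_0$ and all $f$ with spectrum in $\lambda\Omega$. Trivially
$B(\lambda)\lesssim\lambda^{1/p}$. We will show that
\begin{equation}\label{recursion}
B(\lambda)\le CK^{-\varepsilon}B(\lambda/K^2)+O_K(1),\qquad\lambda\ge1,
\end{equation}
with $C$ independent of $K$. If $K$ is fixed so that $CK^{-\varepsilon}\le\frac12$,
it follows by iteration that $B$ is bounded on $(0,\infty)$.

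This gives the proposition. Indeed, complex conjugation yields the same bound for
spectrum in $-\lambda\Omega$. Every point $(\xi,\eta)\ne0$ either is interior to
$\eta\Omega$ or lies in the open set $\{|\xi|>|\eta|\}$, where Proposition
\ref{nondeg} applies with $J=[0,1]$. A finite partition of unity on
$\supp\varphi$ reduces matters to these cases.

To prove \eqref{recursion}, let $\lambda\ge1$ and let $f$ have spectrum in
$\lambda\Omega$.

\smallskip
\emph{Step 1: Removing the nondegenerate part.}
Fix $\sigma\in C_c^\infty(\{|\xi|<3\eta\})$ equal to $1$ on
$\{|\xi|\le2\eta,\ \frac12\le\eta\le2\}$. For $0\le j<K$ let
\[
I_j=[b_j,b_j+K^{-1}],\qquad \sigma_j(\xi,\eta)=\sigma\big(K(\xi-b_j\eta),\eta\big),
\qquad f_j=\1_{I_j}\,\sigma_j(D/\lambda)f .
\]
The kernels of $\sigma_j(D/\lambda)$ and $\sigma(D)$ have the same $L^1$ norm, so
\begin{equation}\label{pieces}
\sum_j\|f_j\|_p^p\lesssim\|f\|_p^p .
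\end{equation}
The spectrum of $f_j$ lies in $\lambda\Omega_j$, where
\[
\Omega_j=\{(\xi,\eta):|\eta-1|\le K^{-2},\ K|\xi-b_j\eta|\le3\eta\}.
\]
Take $\tilde\sigma\in C_c^\infty(\{\frac12<\eta<2\})$ equal to $1$ near $\Omega$.
Then $\1_{I_j}f-f_j=\1_{I_j}[(1-\sigma_j)\tilde\sigma](D/\lambda)f$. On the support
of $(1-\sigma_j)\tilde\sigma$ we have $|\xi-b_j\eta|\ge2\eta/K$, and hence
$\xi\ne y\eta$ for $y\in I_j$. By Proposition \ref{nondeg},
\begin{equation}\label{step1}
\Big\|Tf-\sum_jTf_j\Big\|_p\lesssim_K\lambda^{-1/p}\|f\|_p .
\end{equation}

\smallskip
\emph{Step 2: Separating the pieces.}
Choose a Schwartz function $\omega$ on $\rr$ with $\|\omega\|_p=1$ and
$\supp\widehat\omega\subset[-K^{-2},K^{-2}]$. The map sending $G(t,w)$ to
$\omega(r)G(t+r/\lambda,w)$ is an isometry of $L^p(\rr^3)$ into $L^p(\rr^4)$. We
approximate the image of $Tf_j$ by
\[
F_j(t,r,w)=\omega(r)\int_{I_j}
f_j\Big(y,\,w+S(t,y)+\frac r\lambda\,\partial_tS(t,y)\Big)\,a(t,y)\,dy .
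\]
Replacing $a(t+r/\lambda,y)$ by $a(t,y)$ changes the amplitude by $O(|r|/\lambda)$
in $L^p(dt)$. Linearizing $S(t+r/\lambda,y)$ translates $f_j(y,\cdot)$ by
$O(r^2/\lambda^2)$, and $\|\nabla_wf_j(y,\cdot)\|_p\lesssim\lambda\|f_j(y,\cdot)\|_p$
by Bernstein's inequality. Thus Minkowski's inequality gives
\begin{equation}\label{freeze}
\big\|\omega(r)Tf_j(t+r/\lambda,w)-F_j\big\|_{L^p(\rr^4)}
\lesssim\lambda^{-1}\big\|(|r|+r^2)\omega\big\|_p\|f_j\|_p
\lesssim_K\lambda^{-1}\|f\|_p .
\end{equation}

Now fix $t$ and put
\[
h(\xi)=\int_0^\xi\partial_tm(t,z)(\xi-z)\,dz,\qquad\text{so that}\quad
h''(\xi)=\partial_tm(t,\xi).
\]
The Fourier transform of $F_j$ in $(r,w)$ is supported at points
$(\rho,\lambda\tau)$ such that $\tau=(\xi,\eta)\in\Omega_j$ and
$|\rho-\tau\cdot\partial_tS(t,y)|\le K^{-2}$ for some $y\in I_j$. At such a point
$|\eta-1|\le K^{-2}$ and $|\xi-b_j|+|\xi-y|\lesssim K^{-1}$, whence
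\[
\rho=\int_0^y\partial_tm(t,z)(\xi-z\eta)\,dz+O(K^{-2})=h(\xi)+O(K^{-2}).
\]
So $(\xi,\rho)\in\Theta_j$, with $C_1$ depending only on $C_0$. This condition
does not involve $\eta$, and therefore Proposition \ref{dec} applies to the
functions $(u,r)\mapsto F_j(t,r,u/\lambda,v)$ for almost every $(t,v)$. We
integrate its $p$th power in $(t,v)$ and use \eqref{freeze} on both sides to get
\begin{equation}\label{step2}
\Big\|\sum_jTf_j\Big\|_p\lesssim
K^{1-3/p-\varepsilon}\Big(\sum_j\|Tf_j\|_p^p\Big)^{1/p}+O_K(\lambda^{-1})\|f\|_p .
\end{equation}

\smallskip
\emph{Step 3: Rescaling.}
Fix $j$ and write $b=b_j$. The functions $m(t,b+z/K)$ and $a(t,b+y/K)$ define an
admissible operator $\tilde T$ with the same constant $C_0$. Let
$L(u,v)=(u/K,\,v/K^2-bu/K)$. Since $L(1,-z)=K^{-1}(1,-b-z/K)$, the function
$\tilde S$ belonging to $\tilde T$ satisfies
$S(t,b+y/K)-S(t,b)=L\tilde S(t,y)$. Consequently
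\[
Tf_j\big(t,Lw-S(t,b)\big)=K^{-1}\tilde T\tilde f(t,w),\qquad
\tilde f(y,w)=f_j(b+y/K,Lw).
\]
As $L^{\intercal}(\xi,\eta)=K^{-2}(K(\xi-b\eta),\eta)$, the spectrum of $\tilde f$
lies in $\lambda K^{-2}\Omega$. Moreover
$\|Tf_j\|_p=K^{-1}|\det L|^{1/p}\|\tilde T\tilde f\|_p$ and
$\|\tilde f\|_p=K^{1/p}|\det L|^{-1/p}\|f_j\|_p$. Hence
\begin{equation}\label{step3}
\|Tf_j\|_p\le K^{-1+3/p}B(\lambda/K^2)\,\lambda^{-1/p}\|f_j\|_p .
\end{equation}
Together, \eqref{pieces}, \eqref{step1}, \eqref{step2} and \eqref{step3} give
\eqref{recursion}.
\end{proof}

\section{The $L^2$ Estimate}\label{L2section}

\begin{proof}[Proof of Proposition \ref{nondeg}]
The case $p=\infty$ is trivial, so by interpolation we may take $p=2$, where we
follow H\"ormander \cite{Ho73}. By Plancherel's theorem in $w$ it is enough to
show that
\[
Ug(t)=\int_Je^{i\lambda\tau\cdot S(t,y)}a(t,y)g(y)\,dy
\]
has norm $O(\lambda^{-1/2})$ from $L^2(J)$ to $L^2(\rr)$, uniformly for
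$\tau\in\supp\sigma$. In this proof constants may depend on $\sigma$ and $J$. The
kernel of $U^*U$ is
\[
\int e^{i\lambda(y-z)\phi(t)}a(t,y)\overline{a(t,z)}\,dt,\qquad
\phi(t)=\frac1{y-z}\int_z^ym(t,s)(\xi-s\eta)\,ds .
\]
For $s\in J$ the function $\partial_tm(t,s)(\xi-s\eta)$ has one sign and is
bounded away from zero. Thus $|\phi'|\gtrsim1$, while $\phi''$ and $\phi'''$ are
bounded. Two integrations by parts show that the kernel is
$O((1+\lambda|y-z|)^{-2})$, and Schur's test gives $\|U^*U\|\lesssim\lambda^{-1}$.
\end{proof}

\section{Weak Decoupling in the Plane}\label{decsection}

\subsection{Counting Overlaps}

\begin{lem}\label{overlap}
There is $C_2=C_2(C_0,C_1)$ such that, for every $K$, each point of $\rr^2$
belongs to
\begin{enumerate}
\item[(i)] $O(1)$ of the sets $\Theta_i-\Theta_j$ with $|i-j|>C_2$;
\item[(ii)] $O(K)$ of the sets $\Theta_i+\Theta_j+\Theta_k$.
\end{enumerate}
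\end{lem}

\begin{proof}
We may assume $h''>0$. Take two triples of points of $\bigcup_j\Theta_j$ with the
same sum. Let $\xi_1\le\xi_2\le\xi_3$ and $\xi_1'\le\xi_2'\le\xi_3'$ be their first
coordinates, and let $d_\nu=\xi_\nu'-\xi_\nu$, so that $d_1+d_2+d_3=0$. We claim
that
\begin{equation}\label{middle}
|d_1|+|d_3|\le|d_2|+O(K^{-1}).
\end{equation}
This is clear if $d_1d_3\ge0$. Otherwise we may suppose $d_1<0<d_3$, exchanging
the triples if necessary. Comparing second coordinates and using Taylor's formula,
\[
K^{-2}\gtrsim\sum_\nu\big(h(\xi_\nu')-h(\xi_\nu)\big)
\ge\sum_\nu\big(h'(\xi_\nu)-h'(\xi_2)\big)d_\nu+\frac1{2C_0}\sum_\nu d_\nu^2 .
\]
Each term $(h'(\xi_\nu)-h'(\xi_2))d_\nu$ is nonnegative, and \eqref{middle}
follows.

By \eqref{middle}, the sum of a triple and the index of its middle point
determine the other two indices up to $O(1)$. This proves (ii).

For (i), suppose that $\zeta_i-\zeta_j=\zeta'_{k}-\zeta'_{l}$, where each point
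lies in the set $\Theta$ with the same index. The pairs $\{\zeta_i,\zeta'_l\}$ and
$\{\zeta_j,\zeta'_k\}$ have the same sum. Adjoin to both the point $(\xi,h(\xi))$,
where $\xi$ is the common mean of their first coordinates. Then \eqref{middle}
applies with $d_2=0$. So either $i=j+O(1)$, which is excluded if $C_2$ is large,
or $(k,l)=(i,j)+O(1)$.
\end{proof}

\subsection{Proof of Proposition \ref{dec}}

Let $\psi\in C_c^\infty(\rr^2)$ equal $1$ on a sufficiently large ball, and define
\[
\widehat{\psi_j}(\xi,\rho)=
\psi\Big(K(\xi-b_j),\ K^2\big(\rho-h(b_j)-h'(b_j)(\xi-b_j)\big)\Big).
\]
Then $\|\psi_j\|_1\lesssim1$, and $\widehat{\psi_j}$ equals $1$ near $\Theta_j$ and
is supported in a set \eqref{caps} with a larger $C_1$. It suffices to bound the
operator $(f_j)\mapsto\sum_j\psi_j*f_j$ from
$L^p(\{0,\dots,K-1\}\times\rr^2)$ to $L^p(\rr^2)$ by $O(K^{1-3/p-\varepsilon})$.
The range $4<p<\infty$ is open and $1-3/p$ is affine in $1/p$, so by the
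Marcinkiewicz theorem we need only consider indicator functions. Accordingly, let
\[
F_j=\psi_j*\1_{E_j},\qquad F=\sum_jF_j,\qquad\E=\sum_j|E_j|<\infty .
\]
Then $|F_j|\lesssim1$ and $\sum_j\|F_j\|_2^2\lesssim\E$. We claim that
\begin{equation}\label{moments}
\int|F|^4\lesssim K\E,\qquad\int|F|^6\lesssim K^{5/2}\E .
\end{equation}
By H\"older's inequality and the bound $|F|\lesssim K$, this implies
\[
\int|F|^p\lesssim K^{p-3-\min\{(p-4)/4,\ 1/2\}}\,\E,\qquad 4<p<\infty,
\]
which is what we need.

To prove \eqref{moments}, let $N$ be either $K$ or $\sqrt K$, and form the block
sums $G_n=\sum_{nN\le j<(n+1)N}F_j$ for $0\le n<K/N$. Expanding the squares,
write
\[
\sum_n|G_n|^2=g_0+g_1,
\]
where $g_0$ collects the products $F_i\overline{F_j}$ with $|i-j|\le C_2$ and
$g_1$ collects the others. We have $|g_0|\lesssim\sum_j|F_j|^2$. Each $i$ is
paired with at most $N$ indices $j$, and by Lemma \ref{overlap}(i) the terms of
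$g_1$ have boundedly overlapping Fourier supports. Therefore
\[
\|g_0\|_1\lesssim\E,\qquad\|g_0\|_\infty\lesssim K,\qquad
\|g_1\|_2^2\lesssim N\E,\qquad\|g_1\|_\infty\lesssim NK .
\]
When $N=K$ we have $|F|^2=g_0+g_1$, and the first bound in \eqref{moments}
follows.

When $N=\sqrt K$, the $G_n$ have Fourier supports in sets of the form
\eqref{caps} with $N$ in place of $K$. Apply Plancherel's theorem to
$F^3=\sum G_{n_1}G_{n_2}G_{n_3}$. By Lemma \ref{overlap}(ii),
\[
\int|F|^6\lesssim N\sum_{n_1,n_2,n_3}\int|G_{n_1}G_{n_2}G_{n_3}|^2
=N\int(g_0+g_1)^3\lesssim N(K^2+N^2K)\,\E .
\]
This is the second bound in \eqref{moments}. \qed

\section{Bounds in Sobolev Spaces}\label{sobsection}

It remains to sum the estimates of Proposition \ref{single} without loss. The
point, as in \cite{PrRoSe11}, is that they improve after averaging over balls
larger than the wavelength. Let $\beta_r$ be the indicator function of the ball
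$\{|x|<r\}\subset\rr^3$, divided by its volume.

\begin{lem}\label{average}
Let $T_\lambda=T\varphi(D/\lambda)$ be as in Proposition \ref{single}, and let
$4<q<p<\infty$ and $\delta=\frac1q-\frac1p$. Then
\[
\big\|\beta_r*|T_\lambda f|\big\|_p\lesssim_{\varphi,q}
(\lambda r)^{-\delta}\lambda^{-1/p}\|f\|_p,\qquad r\ge1/\lambda .
\]
\end{lem}

\begin{proof}
The sublinear operator $f\mapsto\beta_r*|T_\lambda f|$ has norm
$O(\lambda^{-1/q})$ on $L^q$. By interpolation it suffices to show that its norm
on $L^\infty$ is $O((\lambda r)^{-1/q})$. Let $|f|\le1$, let $Q$ be the ball of
radius $r$ about $(t_0,w_0)$, and put
\[
E=\{(y,w):0\le y\le1,\ |w-w_0-S(t_0,y)|\le Cr\}.
\]
Since $|\partial_tS|\lesssim1$, we can choose $C$ so that for $(t,w)\in Q$ and
$0\le y\le1$ the slice of $E$ at $y$ contains the disc of radius $r$ about
$w+S(t,y)$. The decay of the kernel of $\varphi(D/\lambda)$ then gives
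$|T_\lambda(f\1_{E^c})|\lesssim(\lambda r)^{-1}$ on $Q$. As $|E|\lesssim r^2$,
H\"older's inequality and Proposition \ref{single} give
\[
\frac1{|Q|}\int_Q|T_\lambda(f\1_E)|\lesssim r^{-3/q}\lambda^{-1/q}|E|^{1/q}
\lesssim(\lambda r)^{-1/q}.\qedhere
\]
\end{proof}

For a function $H$ on $\rr^3$ and $n\in\zz$, let $\osc_nH(x)$ be the mean of
$|H-H_Q|$ over the ball $Q$ of radius $2^{-n}$ about $x$, where $H_Q$ is the mean
of $H$ over $Q$. The Fefferman-Stein inequality \cite[Theorem 5]{FeSt72} states
that $\|H\|_p\lesssim\|\sup_n\osc_nH\|_p$ for $H\in L^p$, $1<p<\infty$. We need
only the consequence
\begin{equation}\label{FS}
\|H\|_p^p\lesssim\sum_{n\in\zz}\|\osc_nH\|_p^p .
\end{equation}

\begin{proof}[Proof of Theorem \ref{modelthm}]
Constants may now depend on $T$. Let $f=\sum_{k\ge0}P_kf$ be a Littlewood-Paley
decomposition in $w$, with $P_k=\varphi(2^{-k}D)$ for $k\ge1$, and let
$c_k=\|P_kf\|_p$. Interpolation between $p=2$ and $p=\infty$ gives
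$\sum_kc_k^p\lesssim\|f\|_p^p$. Differentiation under the integral sign shows
that $\|TP_0f\|_{L^p_1}\lesssim\|f\|_p$.

Let $\Delta$ be the Laplacian in $(t,w)$, and for $k\ge1$ put
\[
H_k=(-\Delta)^{1/(2p)}TP_kf,\qquad R_k=2^{k/p}(1-4^{-k}\Delta)TP_kf .
\]
The series $\sum_kTP_kf$ converges to $Tf$ in $L^p$, and the norm of $G$ in
$L^p_{1/p}$ is equivalent to $\|G\|_p+\|(-\Delta)^{1/(2p)}G\|_p$. So it suffices
to prove
\begin{equation}\label{goal}
\Big\|\sum_kH_k\Big\|_p^p\lesssim\sum_kc_k^p
\end{equation}
whenever $k$ runs over a finite set of positive integers.

By the chain rule, $(1-4^{-k}\Delta)TP_kf$ is a linear combination, with bounded
coefficients, of terms $T'[2^{-k|\alpha|}\partial_w^\alpha P_kf]$ with
$|\alpha|\le2$. Here $T'$ belongs to a fixed finite set of admissible operators,
which differ from $T$ only in the amplitude. Also
$2^{-k|\alpha|}\partial_w^\alpha P_k=\varphi_\alpha(2^{-k}D)P_k$ with
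$\varphi_\alpha\in C_c^\infty(\rr^2\setminus\{0\})$. Proposition \ref{single} and
Lemma \ref{average} therefore give, for some $0<\delta<1$,
\[
\|R_k\|_p\lesssim c_k,\qquad
\big\|\beta_{2^{-n}}*|R_k|\big\|_p\lesssim2^{-\delta(k-n)}c_k\quad(n\le k).
\]

Next, $H_k=\kappa_k*R_k$, where $\kappa_k=2^{3k}\kappa(2^k\cdot)$ and
$\widehat\kappa(\zeta)=|\zeta|^{1/p}(1+|\zeta|^2)^{-1}$. Both $\kappa$ and
$\nabla\kappa$ are integrable. Indeed, the smooth dyadic piece of $\kappa$ with
$|\zeta|\simeq2^l$ has $L^1$ norm $O(2^{l/p}(1+4^l)^{-1})$, the gradient costs a
further factor $2^l$, and both bounds are summable over $l\in\zz$. It follows that
\begin{align*}
\|\osc_nH_k\|_p&\lesssim2^{-n}\|\nabla H_k\|_p\lesssim2^{k-n}c_k&&(n>k),\\
\|\osc_nH_k\|_p&\le2\big\||\kappa_k|*\beta_{2^{-n}}*|R_k|\big\|_p
\lesssim2^{-\delta(k-n)}c_k&&(n\le k).
\end{align*}
By \eqref{FS}, the subadditivity of $\osc_n$, and Young's inequality on $\zz$,
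\[
\Big\|\sum_kH_k\Big\|_p^p\lesssim\sum_{n\in\zz}\Big(\sum_k2^{-\delta|n-k|}c_k\Big)^p
\lesssim\sum_kc_k^p .
\]
This proves \eqref{goal}, and with it Theorems \ref{modelthm} and \ref{mainthm}.
\end{proof}

\end{document}
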